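\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\dP}{\mathbb P}
\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\muR}{\mu^{\dR}_{A_2}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Sextic with $35$ Real Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J17, 14P05}
\keywords{real algebraic surfaces, many cusps, many singularities}

\begin{abstract}
O.~Labs used Rohn's equation $l_1\cdots l_6=q^3$ to obtain a non-real sextic
surface with $35$ cusps, and a real one with $30$ real cusps. We give a sextic
of this form with integer coefficients whose singularities are exactly $35$
cusps, all of them real. Every smaller number of real cusps occurs, too. We
also prove that Rohn's equation never yields more than $36$ cusps, even over
$\dC$. All computations can be checked by hand.
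\end{abstract}

\maketitle

\section*{Introduction}

A cusp of a surface is a singularity of type $A_2$. Among the surfaces of
degree $d$ in $\dP^3:=\dP^3(\dC)$ with only rational double points, let
$\mu_{A_2}(d)$ be the largest number of cusps, and let $\muR(d)$ be the largest
number of cusps at real points of a real surface. The first unknown value of
$\mu_{A_2}(d)$ in the literature is that for $d=5$, where Borisov and Rito
\cite{BoRi} constructed $18$ cusps, and Borisov, Rito and Roulleau \cite{BRR}
excluded $20$.

In degree six, Miyaoka's inequality \cite{Miy} gives $\mu_{A_2}(6)\le37$. We
call a sextic a \emph{Rohn sextic} if it has an equation
\[
l_1\,l_2\cdots l_6=q^3
\]
with linear forms $l_i$ and a quadratic form $q$. The general Rohn sextic has
$30$ cusps, see Barth and Rams \cite{BaRa}. By means of computer algebra, Labs
\cite{Labs35} discovered one with pentagonal symmetry and $35$ cusps. Soon
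afterwards he reached $36$ cusps with a covering construction which goes back
to B.~Segre \cite[Appendix]{LabsDessins}.

Neither example gives many real cusps. The parameters of the first one are not
real, as Labs points out, and the cusps of the second one form orbits under
multiplication of the coordinates by cube roots of unity. The largest number of
real cusps on a sextic that we know of in the literature is $30$
\cite[Theorem~3]{Labs35}. This is in contrast to nodes, for which Breske, Labs
and van Straten \cite{BLS} showed that all the lower bounds known at the time
hold with real singularities.

Our main result (theorem~\ref{thm35}) is that the $35$ cusps can all be real:
\[
\muR(6)\ge35.
\]
We keep Labs's pentagonal cone and his reduction to a plane of symmetry. The
difference is that our sixth plane does not pass through the vertex of the
cone. We then realize all smaller numbers (theorem~\ref{thmAll}), and prove that
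a Rohn sextic has at most $36$ cusps (theorem~\ref{thm36}). The resulting bounds
for sextics are as follows, with the new ones in bold.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{all sextics} & \multicolumn{2}{c|}{Rohn sextics}\\
 & cusps & real cusps & cusps & real cusps\\
\hline\hline
maximum $\le$ & $37$ & $37$ & $\mathbf{36}$ & $\mathbf{36}$\\
\hline
maximum $\ge$ & $36$ & $\mathbf{35}$ & $35$ & $\mathbf{35}$\\
\hline
\end{tabular}
\end{center}

\medskip
We do not close the remaining gaps. In particular, we do not decide whether
$\mu_{A_2}(6)$ is $36$ or $37$.

\section{The Sextic with $35$ Real Cusps}

Put $r:=x^2+y^2$ and $l_j:=z-x\cos\frac{2\pi j}5-y\sin\frac{2\pi j}5$ for
$j=0,\dots,4$. The cone over the regular pentagon is given by
\[
p:=16\,l_0\cdots l_4=16z^5-20z^3r+5zr^2-x^5+10x^3y^2-5xy^4 .
\]
On the plane $\{y=0\}$ we have
\begin{equation}\label{eqnp}
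p=(z-x)k^2,\qquad \frac{\partial p}{\partial x}=5x(x-2z)k,\qquad
\text{where } k:=4z^2+2xz-x^2 .
\end{equation}
As the sixth plane we take $\{w=0\}$, where Labs takes $\{z=0\}$. So we consider
the sextics
\[
\frac{w\,p}{p(a,0,1)}=\big(s\,r+t\,z^2+u\,zw+v\,w^2\big)^3,
\]
which are invariant under the dihedral group $D_5$. We ask for a singular point
with degenerate Hessian at $(a,0,1,1)$, where the quadratic form is to have the
value $1$. With $k_a:=4+2a-a^2$, this leads to
\[
s=\frac{5(a-2)}{6(1-a)k_a},\quad v=\frac{-k_a}{6(a^2-7a+16)},\quad
u=\frac13-2v,\quad t=\frac23+v-sa^2 .
\]
It remains to choose $a$ such that Rohn's $30$ cusps are real as well. The value
$a=3$ works. The proof below uses only the resulting equation.

\begin{theorem}\label{thm35}
Let
\[
q:=w^2-10zw-105z^2+10(x^2+y^2),\qquad f:=6912\,w\,p-q^3 .
\]
The sextic $S:=\{f=0\}\subset\dP^3$ has exactly $35$ singular points. All of
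them are real and of type $A_2$.
\end{theorem}

\begin{proof}
\emph{Singular points with $q=0$.}
These are the points of the quadric which lie on at least two of the six planes
$w,l_0,\dots,l_4$. On the line $w=l_0=0$ we have
\[
q=10y^2-95z^2,
\]
and the other lines $w=l_j=0$ are its images under $D_5$. On the ten lines
$l_i=l_j=0$ we have $r=(6\pm2\sqrt5)z^2$, and hence
\[
q=(w-5z)^2-(70\mp20\sqrt5)\,z^2 .
\]
As $70>20\sqrt5$, each of the $15$ lines meets the quadric in two distinct real
points. Note that $z\ne0$ at these points.

The points on three or more planes are $(0:0:0:1)$, where $q=w^2\ne0$, and the
points $w=l_i=l_j=0$, where $q=(-45\pm20\sqrt5)z^2\ne0$. So we have found $30$
distinct real points. At each of them, $q$ and the equations of the two planes
are local coordinates, so the point is a cusp.

\emph{Singular points with $q\neq0$.}
At such a point $wp\ne0$. We have
\[
x\frac{\partial f}{\partial y}-y\frac{\partial f}{\partial x}
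=5\cdot6912\,w\,(5x^4y-10x^2y^3+y^5),
\]
and the last factor defines the five planes of symmetry. We may therefore assume
$y=0$. The equations $f=\partial f/\partial w=0$ give
$q=3w\,\partial q/\partial w=6w(w-5z)$, and so
\begin{equation}\label{eqnw}
w^2-4zw=2x^2-21z^2,\qquad 32\,p=w^2(w-5z)^3 .
\end{equation}
In the same way, $f=\partial f/\partial x=0$ and (\ref{eqnp}) give
\begin{equation}\label{eqnx}
x=0\qquad\text{or}\qquad (x-2z)\,q=12\,(z-x)\,k .
\end{equation}

If $z=0$, then (\ref{eqnw}) reads $w^2=2x^2$, $w^5=-32x^5$, which is impossible
for $w\ne0$. So let $z=1$. If $x=0$, then $w=2\pm\sqrt{-17}$. The two sides of
the second equation in (\ref{eqnw}) then have the absolute values $512$ and
$21\cdot26^{3/2}$, a contradiction.

Thus the second alternative of (\ref{eqnx}) holds. Since $q=6(2x^2-21-w)$, it
becomes
\[
(x-2)\,w=2x^2-17x+34 .
\]
Inserting this into $(w-2)^2=2x^2-17$, we obtain
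\[
(x-3)^2\,(x^2-28x+84)=0 .
\]
For $x=14+4\sqrt7$ we get $w=18+7\sqrt7$. Then $p<0<w^2(w-5)^3$, contrary to
(\ref{eqnw}). By Galois conjugation, $x=14-4\sqrt7$ is excluded as well. The
only point left is
\[
P_0:=(3:0:1:1).
\]

To examine it, put $z=1$, $x=3+\xi$ and $w=1-6\xi+\eta$. Then
\begin{equation}\label{eqnTaylor}
f=2880\,(\eta^2+810\,y^2)+77760\,\xi^3+\cdots,
\end{equation}
where the dots stand for cubic terms divisible by $\eta$ or $y$, and terms of
higher order. Hence $P_0$ is a cusp. Its orbit consists of five real cusps
$P_0,\dots,P_4$, which brings the total to $35$.
\end{proof}

Together with Miyaoka's bound, this gives:

\begin{corollary}
We have $35\le\muR(6)\le37$.
\end{corollary}

A cusp imposes two conditions and sextics have $68$ moduli, so the $35$ cusps
of $S$ cannot be deformed independently. Nevertheless, no number is skipped.

\begin{theorem}\label{thmAll}
For every $n$ with $0\le n\le35$ there is a real sextic in $\dP^3$ whose
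singularities are exactly $n$ real cusps.
\end{theorem}

\begin{proof}
First let $n\le15$. By Brusotti's theorem \cite{Bru}, any set of real nodes of a
real nodal plane curve can be smoothed by a small real deformation which keeps
the other nodes. Starting from six general real lines, we get a real plane
sextic $C(x,y,z)=0$ whose singularities are exactly $n$ real nodes. Let $g$ be a
general real cubic form on $\dP^3$. By Bertini's theorem, the surface
$C+w^3g=0$ is singular only at these $n$ points of $\{w=0\}$, and they are
cusps.

For $n\ge16$ we deform $S$. In suitable coordinates near $P_i$, a real sextic
close to $f$ has the form $U^2+V^2+W^3+\alpha_iW+\beta_i$, where
$\alpha_i,\beta_i$ are real analytic functions of its coefficients. Replace
$l_j$ by $l_j':=l_j+a_jz+b_jw$ for $j=0,\dots,4$. We claim that the map
$(a_j,b_j)\mapsto(\alpha_i,\beta_i)$ has an invertible differential at $0$.

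Up to a unit, the first order variation of $f$ near $P_i$ is
\[
\varphi=\sum_{j=0}^4\frac{a_jz+b_jw}{l_j}.
\]
It belongs to the kernel of the differential if and only if, at each $P_i$, both
$\varphi$ and its derivative along the kernel of the Hessian vanish. The matrix
$(1/l_j(P_i))$ is circulant with first row
\[
\big(-\tfrac12,\ 7+3\sqrt5,\ 7-3\sqrt5,\ 7-3\sqrt5,\ 7+3\sqrt5\big).
\]
Its eigenvalues are $\frac{55}2$, $\frac{15}2$ and $-\frac{45}2$, so it is
invertible. As $z=w=1$ at all $P_i$, the conditions $\varphi(P_i)=0$ give
$a_j=-b_j$, that is, $\varphi=(w-z)\sum b_j/l_j$. By (\ref{eqnTaylor}), $w-z$
has a non-zero derivative along the kernel of the Hessian. So the remaining
conditions give $b_j=0$, which proves the claim.

Now we merge some of the planes, as in the direct construction of \cite{BaRa}.
Put $l_5':=w$, divide $\{0,\dots,5\}$ into blocks $I$, and consider
\[
16\cdot6912\prod_I\Big(\prod_{j\in I}l_j'+\varepsilon z^{|I|}\Big)=q^3
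\]
for small real $\varepsilon\neq0$. Let $0\le m\le5$. By the implicit function
theorem we can choose real $a_j,b_j=O(\varepsilon)$ such that
$(\alpha_i,\beta_i)=(0,0)$ for $m$ of the indices $i$, and
$(\alpha_i,\beta_i)=(0,\varepsilon)$ for the others. Then $m$ of the $P_i$
persist as real cusps and the others are smoothed.

A cusp of $S$ on two planes from different blocks persists as a real cusp,
because it is a transversal intersection of two factors with the quadric. Near a
cusp on two planes from the same block, the equation can be written as
$UV-W^3+\varepsilon E=0$ with a unit $E$. At a singular point we would have
$U,V,W^2=O(\varepsilon)$, hence $\varepsilon E=O(|\varepsilon|^{3/2})$, which is
impossible. So such a cusp is smoothed. No singularities appear away from those
of $S$.

The new surface thus has $36-\sum_I|I|^2+m$ real cusps and no other
singularities. The block sizes $(4,2)$, $(3,2,1)$, $(2,1,1,1,1)$ and
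$(1,1,1,1,1,1)$ give $16+m$, $22+m$, $28+m$ and $30+m$.
\end{proof}

\section{An Upper Bound for Rohn Sextics}

One might hope to reach $37$ cusps by giving up the symmetry and using arbitrary
planes and an arbitrary quadric. This is not possible.

\begin{theorem}\label{thm36}
A complex Rohn sextic with only rational double points has at most $36$ cusps.
\end{theorem}

Suppose that $X=\{l_1\cdots l_6=q^3\}$ is a counterexample, where $l_i$ and $q$
now denote arbitrary complex forms. Miyaoka's inequality \cite{Miy} for a sextic
says that $\sum(\mu+1-1/|G|)\le100$. Here the sum runs over the singular points,
$\mu$ is the Milnor number and $G$ is the local fundamental group. A cusp
contributes $\frac83$, and every singular point contributes at least $\frac32$.
So $X$ has $37$ cusps and no other singularities.

In particular, the six planes are distinct, and no point of $\{q=0\}$ lies on
three of them. The form $q$ has two simple zeros on each line $l_i=l_j=0$,
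because at a multiple zero the equation of $X$ would have no cubic term along
the kernel of its Hessian. Hence exactly $30$ cusps lie on the quadric. We will
show that at most six lie outside it.

Put $Q_1:=l_1l_2$, $Q_2:=l_3l_4$, $Q_3:=l_5l_6$. On the torus
$T:=\{t\in\dC^3\mid t_1t_2t_3=1\}$ consider the family of quadratic forms
\[
M(t):=t_1Q_1+t_2Q_2+t_3Q_3-3q .
\]
It defines a hypersurface $Z\subset T\times\dP^3$. We write $\Gamma$ both for the
function $\det M(t)$ and for its zero scheme in $T$.

\begin{lemma}\label{lemZ}
The singular points of $Z$ correspond bijectively to those of
$X\setminus\{q=0\}$, and they are of type $A_2$.
\end{lemma}

\begin{proof}
At a singular point of $Z$, differentiation along $T$ gives
$t_1Q_1=t_2Q_2=t_3Q_3=q$. This value is not zero, since no point of the quadric
lies on three planes. So the point lies over $X\setminus\{q=0\}$, and
$t_j=q/Q_j$.

Near a point of $X\setminus\{q=0\}$, let $h$ be the cube root of $Q_1Q_2Q_3$
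which agrees with $q$ at that point. Put $\eta_j:=t_jQ_j/h$, so that
$\eta_1\eta_2\eta_3=1$. The equation of $Z$ becomes
\[
(\eta_1+\eta_2+\eta_3-3)+3\,(1-q/h)=0 .
\]
The first summand has a non-degenerate critical point at $\eta=(1,1,1)$, and the
second one is a local equation of $X$.
\end{proof}

\begin{lemma}\label{lemGamma}
$\Gamma$ is a reduced curve. If $Z$ has $\nu\ge1$ singular points over a point
$t\in T$, then $\nu\le2$, and the Milnor number of $\Gamma$ at $t$ satisfies
$\mu_t(\Gamma)\ge3\nu-1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the corank of $M(t)$. Near $t$, the family $M$ is congruent to the
direct sum of a unit matrix and a symmetric $\rho\times\rho$ matrix $N$ with
$N(t)=0$. Then $\Gamma=\det N$ up to a unit. The singular points of $Z$ over $t$
are the common zeros in $\dP^{\rho-1}$ of the two quadrics given by the partial
derivatives of $N$ at $t$. There are finitely many of them by
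lemma~\ref{lemZ}, so $\rho\le3$.

Suppose that $\Gamma$ vanishes to order at least two along a curve, and let $t$
be a general point of this curve. Then $N$ vanishes along the curve near $t$. If
$\rho=1$, both partial derivatives of $N$ vanish. If $\rho\ge2$, the derivative
along the curve vanishes, and the remaining quadric has a zero. In both cases
$Z$ has infinitely many singular points, contrary to lemma~\ref{lemZ}. So
$\Gamma$ is a reduced curve.

Now let $\nu\ge1$. If $\rho=1$, then $\nu=1$, and $Z$ is locally given by $N$
plus a sum of squares. So $\mu_t(\Gamma)=2$.

If $\rho=2$, then $\nu\le2$. Write
$N=\left(\begin{smallmatrix}\alpha&\beta\\\beta&\gamma\end{smallmatrix}\right)$
with a singular point at $(1:0)$, so that $d\alpha(t)=0$. The quadratic part of
$\alpha\gamma-\beta^2$ has rank at most one, hence $\mu_t(\Gamma)\ge2$. Suppose
that $\nu=2$, with the second point at $(0:1)$. Then $d\gamma(t)=0$, and
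$d\beta(t)\ne0$ by finiteness. Take local coordinates $(\beta,\sigma)$ at $t$.
Up to a sum of squares, the equation of $Z$ near the first point is
$\alpha+2\beta\xi+\gamma\xi^2$. Its Hessian is degenerate, so $\alpha$ has no
term $\sigma^2$. The same holds for $\gamma$. If $\beta$ and $\sigma$ have the
weights $3$ and $1$, it follows that $\alpha\gamma-\beta^2$ has weighted order
at least $6$. Therefore $\mu_t(\Gamma)\ge5$.

If $\rho=3$, then $\Gamma$ has multiplicity at least three, so
$\mu_t(\Gamma)\ge4$. The two derivatives of $N$ span a pencil of conics with a
base scheme of length four. A simple base point would be a non-degenerate
singular point of $Z$. So all base points are multiple, and $\nu\le2$. If
$\nu=2$, the pencil consists of bitangent conics and contains a double line.
This member of rank one is a multiple zero of the determinant of the pencil,
which is the cubic part of $\det N$. So $t$ is not an ordinary triple point, and
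$\mu_t(\Gamma)\ge5$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm36}]
We use the coordinates $a=t_1$, $b=t_3$ on $T$, so that $t_2=1/(ab)$. Each $Q_j$
has rank two, so $\det M$ has degree at most two in each $t_j$. Hence
\[
\Gamma=\sum_{i=-2}^{2}c_i(b)\,a^i ,
\]
where $c_i$ involves only powers $b^j$ with $|j|\le2$ and $|j-i|\le2$. The
monomials $a^2$ and $a^{-2}b^{-2}$ arise only from $t_1^2$ and $t_2^2$. Their
coefficients are non-zero multiples of the discriminants of $q$ on the lines
$l_1=l_2=0$ and $l_3=l_4=0$. So $c_2$ and $c_{-2}$ are not zero.

As $\Gamma$ is reduced, the discriminant $\Delta(b)$ of the quartic $a^2\Gamma$
is a non-zero Laurent polynomial. It is homogeneous of degree six in the $c_i$,
and each of its monomials is divisible by $c_{-2}$ or $c_{-1}^2$. So it involves
only powers $b^j$ with $j\le10$. Each monomial is also divisible by $c_2$ or
$c_1^2$, which gives $j\ge-10$. Thus $\Delta$ has at most $20$ zeros in
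$\dC^*$, counted with multiplicity.

Let $L=\{b=b_0\}\subset T$, and let $\nu_L$ be the number of singular points of
$Z$ over $L$. We claim that
\begin{equation}\label{eqnOrd}
\operatorname{ord}_{b_0}\Delta\ge3\nu_L .
\end{equation}
Suppose first that $L$ is not a component of $\Gamma$. The order of the
discriminant is at least the sum of the local intersection numbers of $\Gamma$
and $\partial\Gamma/\partial a$ at the points of $L$. By Teissier's formula
\cite{Tei}, these numbers are $\mu_t(\Gamma)+(\Gamma\cdot L)_t-1$. So
\begin{equation}\label{eqnPolar}
\operatorname{ord}_{b_0}\Delta\ \ge
\sum_{t\in L\cap\operatorname{Sing}\Gamma}\big(\mu_t(\Gamma)+1\big),
\end{equation}
and (\ref{eqnOrd}) follows from lemma~\ref{lemGamma}.

Suppose now that $\Gamma=(b-b_0)\Gamma'$. Then $\Delta=(b-b_0)^6\Delta'$, where
$\Delta'$ is the discriminant of $a^2\Gamma'$. This proves (\ref{eqnOrd}) if
$\nu_L\le2$. Otherwise, the singular points of $Z$ lie over at least two points
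$t\in L$. At each of them
\[
2\le\mu_t(\Gamma)=\mu_t(\Gamma')+2\,(\Gamma'\cdot L)_t-1,
\]
which forces $(\Gamma'\cdot L)_t\ge2$. Since $\Gamma'\cdot L\le4$, there are
exactly two such points, and $(\Gamma'\cdot L)_t=2$ at both. Of these two
points, $\nu_L-2$ have $\nu=2$, and there
$\mu_t(\Gamma')=\mu_t(\Gamma)-3\ge2$. Applying (\ref{eqnPolar}) to $\Gamma'$, we
get $\operatorname{ord}_{b_0}\Delta\ge6+3(\nu_L-2)$. This completes the proof of
(\ref{eqnOrd}).

Summing over all $L$, we find that $Z$ has at most $\lfloor20/3\rfloor=6$
singular points. By lemma~\ref{lemZ}, the surface $X$ has at most $30+6$ cusps,
a contradiction.
\end{proof}

\section{Concluding Remarks}

Both real forms of the cusp occur on $S$. The $30$ cusps on the quadric have the
normal form $x^2-y^2+z^3$. By (\ref{eqnTaylor}), the other five have the normal
form $x^2+y^2+z^3$.

By theorems~\ref{thm35} and~\ref{thm36}, the largest number of real cusps on a
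Rohn sextic is $35$ or $36$. We do not know which. Rohn sextics depend on $13$
moduli and six additional cusps impose $12$ conditions, so a count of parameters
does not rule out $36$. A sextic with $37$ cusps, real or not, would have to
come from a different construction.

\end{document}
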